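\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{mainlemma}{Lemma}
\renewcommand{\themainlemma}{\Alph{mainlemma}}
\newtheorem{mainquestion}{Question}
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Def}[Lem]{Definition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\cov}{\operatorname{cov}}

\begin{document}

\title{Prescribed statistical behaviors of Lebesgue typical orbits}
\author{Claude}
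\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a hyperbolic automorphism of the two-torus and let $K$ be any nonempty compact connected set of $A$-invariant probability measures. We construct a $C^\infty$ diffeomorphism, topologically conjugate to $A$, for which the empirical measures of Lebesgue almost every point accumulate exactly on $K$. This answers a question of Dong, Hou, Lin and Tian. The diffeomorphism equals $A$ outside an arbitrarily small disc and is a $C^\infty$ limit of Anosov diffeomorphisms. As applications, we realize every nonatomic ergodic system of finite entropy as the physical measure, with basin of full measure, of a topologically mixing $C^\infty$ surface diffeomorphism, we obtain such diffeomorphisms with maximal oscillation, and we show that nine further statistical types of orbits are observable.
\end{abstract}

\keywords{Empirical measures; Physical measures; Historic behavior; Boundary of Anosov diffeomorphisms}
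\subjclass[2020]{37C40; 37D20; 37D25; 37E30}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $f$ be a continuous map of a compact manifold. The way in which an orbit distributes its time is recorded by the empirical measures
$$\mathcal E^f_n(x)=\frac1n\sum_{i=0}^{n-1}\delta_{f^i(x)}$$
and by the set $V_f(x)$ of their weak$^*$ limit points. This set is a nonempty compact connected subset of the space $M(f)$ of invariant probability measures. Two problems arise. The first is to decide which sets occur as $V_f(x)$ for some $x$. The second is to decide which sets are \emph{observable}, that is, occur for a set of points of positive Lebesgue measure. The first problem is topological, while the second involves the smooth structure.

For a hyperbolic toral automorphism $A$, every nonempty compact connected $K\subseteq M(A)$ occurs, by a theorem of Sigmund (see \cite[Chapter 21]{DGS}). Pfister and Sullivan \cite{PS} computed the entropy of the corresponding set of points, and Dong, Hou, Lin and Tian \cite{DHLT} refined this in their classification of orbits. The second problem has the opposite answer. For a transitive $C^2$ Anosov diffeomorphism only the SRB measure is observable; see \cite{KLY} for a recent discussion. However, Hu and Young \cite{HY} found maps conjugate to $A$ whose typical orbits spend almost all their time near a neutral fixed point. This led to the following question.

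\begin{mainquestion}[{\cite[Section 8.6]{DHLT}}]\label{Q}
Let $A$ be a hyperbolic automorphism of $\T^2$ and let $K\subseteq M(A)$ be nonempty, compact and connected. Is $A$ topologically conjugate to a system $f$ with $V_f(x)=K$ for Lebesgue almost every $x$?
\end{mainquestion}

Here the invariant measures of $f$ and $A$ are identified through the conjugacy. The question imposes no regularity on $f$. Our main result gives a positive answer in the class of $C^\infty$ diffeomorphisms.

\begin{maintheorem}\label{ThmA}
Let $A$ be a hyperbolic automorphism of $\T^2$, let $U$ be a neighborhood of $0$, and let $K\subseteq M(A)$ be nonempty, compact and connected. There are a $C^\infty$ diffeomorphism $f$ and a homeomorphism $h$ of $\T^2$, with $h\circ f=A\circ h$, such that
\begin{enumerate}[(1)]
\item $h_*V_f(x)=K$ and $\omega_f(x)=\T^2$ for Lebesgue almost every $x$;
\item $f=A$ outside $U$, $f(0)=0$, and every compact invariant set of $f$ not containing $0$ is uniformly hyperbolic;
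\item $f$ is a $C^\infty$ limit of Anosov diffeomorphisms.
\end{enumerate}
\end{maintheorem}

Thus the two problems have the same answer as soon as hyperbolicity is allowed to fail at one fixed point.

\subsection{Earlier results}
Three mechanisms producing unusual observable statistics are closest to ours. Neutral fixed points give limit measures carried by those points \cite{HY,CMT}. Critical points give quadratic maps with unexpected or wildly oscillating statistics, as found by Hofbauer and Keller \cite{HK90,HK95}, and rational maps of the same kind \cite{Ta}. Homoclinic tangencies give wandering domains that follow prescribed orbits of a horseshoe \cite{CV,KS,BB,KLNSV}. The maps of the second kind are not invertible, and those of the third kind are not transitive. The maps in Theorem \ref{ThmA} are expansive and topologically mixing, have the shadowing and specification properties, and realize all of the possibilities.

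\subsection{Applications}
\subsubsection{Physical measures}
We call $\mu$ a \emph{physical measure with full basin} if $V_f(x)=\{\mu\}$ for Lebesgue almost every $x$.

\begin{maincorollary}\label{CorA}
\begin{enumerate}[(1)]
\item Every $\mu\in M(A)$, ergodic or not, is the physical measure with full basin of a $C^\infty$ diffeomorphism conjugate to $A$. In particular, such a measure can be the Dirac mass at a hyperbolic saddle.
\item Every ergodic automorphism of finite entropy of a nonatomic Lebesgue space is isomorphic to $(\T^2,\mu,f)$, where $f$ is a topologically mixing $C^\infty$ diffeomorphism and $\mu$ is a fully supported physical measure with full basin.
\end{enumerate}
\end{maincorollary}

For earlier work on Dirac physical measures at saddles, see \cite{SSV,GGS}. By the recent preprint \cite{OAI}, item (2) fails if $\mu$ is required to be a smooth positive volume.

\subsubsection{Maximal oscillation}
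A map has \emph{maximal oscillation} if $V_f(x)=M(f)$ for Lebesgue almost every $x$. To our knowledge, no diffeomorphism of positive entropy with this property was known; see the survey \cite{Be}.

\begin{maincorollary}\label{CorB}
Every hyperbolic automorphism of $\T^2$ is conjugate to a $C^\infty$ diffeomorphism with maximal oscillation.
\end{maincorollary}

\subsubsection{Observable cases}
For a notion of density $\xi$, let $\omega_\xi(x)$ be the set of points all of whose neighborhoods are visited by $x$ with positive $\xi$-density. The lower and upper Banach and natural densities give the chain
$$\emptyset\subseteq\omega_{\underline B}(x)\subseteq\omega_{\underline d}(x)\subseteq\omega_{\overline d}(x)\subseteq\omega_{\overline B}(x)\subseteq\omega_f(x)\subseteq\overline{\operatorname{orb}(x,f)}.$$
Following \cite{DHLT}, $x$ satisfies \textbf{Case} $(\alpha_1\cdots\alpha_6)$ if $\alpha_i=1$ when the $i$-th inclusion is an equality and $\alpha_i=0$ otherwise. There are $56$ possible cases, and nine of them are shown in \cite{DHLT} to be observable.

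\begin{maincorollary}\label{CorC}
Each of the twelve cases $(1\alpha_2\alpha_3\alpha_41\alpha_6)$ with $\alpha_2\alpha_3\neq11$ holds Lebesgue almost everywhere for some $C^\infty$ diffeomorphism of $\T^2$ or $\T^3$.
\end{maincorollary}

Nine of these twelve are not in the list of \cite{DHLT}. We do not decide the remaining cases.

\subsection{The method}
We pass through a sequence of Anosov diffeomorphisms, each with a smooth invariant measure. At each stage we take a periodic orbit which approximates a given measure and passes once close to $0$, and we turn it into a trap. A first perturbation sends the unstable direction almost onto the stable one and makes a Lyapunov exponent tiny. A second one slows down a return map until a thin tube carries almost all of the invariant measure. These perturbations are far from small. The key point, Lemma \ref{LemB}, is that a delay of $T$ steps near $0$ allows a smooth conjugacy to hide perturbations made at scales down to $e^{-\gamma T}$. Since $T$ is a small fraction of the period, the delay hardly changes the statistics.

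Several ingredients come from elsewhere. Slowing down a saddle is due to Katok \cite{Ka}, and the use of quadratic forms to Lewowicz \cite{Le}. Cancelling exponents by turning $E^u$ towards $E^s$ is the idea of Ma\~n\'e and Bochi \cite{Bo}. Cubic tangencies on the boundary of hyperbolicity were studied in \cite{En,BDV}. The proof of Lemma \ref{LemB} borrows two ideas of Berger, Gourmelon and Helfter \cite{BGH}: to magnify a domain before perturbing it, and to generate a closed group by brackets.

Our maps are flat at $0$, and we use the high regularity of the Anosov splitting on surfaces. So the following question is left open.

\begin{mainquestion}
Does Question \ref{Q} have a positive answer among real-analytic diffeomorphisms, or among $C^\infty$ diffeomorphisms of $\T^d$ with $d\geq3$?
\end{mainquestion}

\textbf{Organization of this paper.} Section \ref{sec2} contains the preliminaries. In section \ref{sec3} we deduce Theorem \ref{ThmA} from an inductive step, Lemma \ref{LemA}. Section \ref{sec4} treats perturbations at exponentially small scales. Section \ref{sec5} produces periodic orbits with small exponent. Section \ref{sec6} builds the traps and proves Lemma \ref{LemA}. The corollaries are proved in section \ref{sec7}.

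\section{Preliminaries}\label{sec2}
\subsection{Notions and notations}
Near $0$ we use linear coordinates $x=(u,s)$, with $du\,ds=\Leb$, in which
$$A=Je^{\kappa_0X},\qquad X=\diag(1,-1),\qquad J=\diag(\pm1,\pm1),\qquad\kappa_0>0.$$
We also view $X$ as the vector field $u\partial_u-s\partial_s$, and $\exp(Y)$ denotes the time-one map of a field $Y$. Let $d$ be the flat metric for which these coordinates are orthonormal. Put $B(r)=\{|x|\le r\}$, $\A(r,r')=\{r\le|x|\le r'\}$ and $\D(b)=\diag(b,b^{-1})$.

For a finite measure $m$, let $|m|$ be its mass and $\bar m=m/|m|$. For a periodic orbit $O$, let $\mu_O$ be its invariant probability and $\lambda^+(O)$ its largest Lyapunov exponent. Let $\rho$ be the Kantorovich distance associated with $\min\{d,1\}$. It induces the weak$^*$ topology, is convex in each variable, and satisfies $\rho\le1$ and $\rho(h_*\mu,h'_*\mu)\le d_{C^0}(h,h')$.

Let $\mathcal G$ be the group of compactly supported $C^\infty$ diffeomorphisms of $\R^2$. Convergence in $\mathcal G$ means $C^\infty$ convergence with uniformly bounded supports. Let $\mathcal H\subset\mathcal G$ consist of the time-one maps of compactly supported time-dependent Hamiltonian fields. We write $g^L=L\circ g\circ L^{-1}$ for $L\in GL(2,\R)$, and identify scalars with homotheties.

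\begin{Lem}\label{linear}
Let $\Psi:B(r)\to\R^2$ be smooth with $\Psi(0)=0$ and $\|D\Psi(0)^{-1}\|\,\|D^j\Psi\|\le C_jr^{1-j}$ for $j\geq2$. Let $L\in GL(2,\R)$ and $\epsilon=\|L\|^2\|L^{-1}\|/r$. Then, as $\epsilon\to0$,
$$(D\Psi(0)L)^{-1}\circ\Psi\circ L=\id+O(\epsilon)$$
in every $C^j$ norm on every bounded set.
\end{Lem}
\begin{proof}
The map is tangent to the identity at $0$. Since $\|L\|/r\le\epsilon$, its $j$-th derivative is at most $C_j\|L^{-1}\|\|L\|^jr^{1-j}\le C_j\epsilon^{j-1}$ for $j\geq2$.
\end{proof}

\subsection{Models}
\begin{Def}
A \emph{model of rate $\kappa>0$} is a pair $(F,m)$, where $F$ is a $C^\infty$ Anosov diffeomorphism of $\T^2$ homotopic to $A$ and $m$ is a finite invariant measure with smooth positive density, such that near $0$ we have $F=Je^{\kappa X}$ and the density is constant.
\end{Def}

We use the following classical facts.
\begin{enumerate}[(F1)]
\item For each homeomorphism $F$ homotopic to $A$ and fixing $0$, there is a unique continuous $h_F$, homotopic to the identity and fixing $0$, with $h_F\circ F=A\circ h_F$. It depends continuously on $F$ in the $C^0$ topology, and it is a homeomorphism if $F$ is Anosov \cite{Fr,Man}. So a model is expansive and has the periodic specification property, and periodic measures are dense in $M(F)$ \cite{DGS}. Also, $\bar m$ is ergodic \cite{KH}.
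\item The bundles $E^u,E^s$ of a model are $C^{1+\alpha}$ for every $\alpha<1$ \cite{HuK}. Using an adapted norm on $E^u$, we choose H\"older vectors $e^u\in E^u$ and $e^s\in E^s$, defined up to sign, which span constant $m$-area and equal $\partial_u,\partial_s$ at $0$. In this \emph{frame}, $DF(x)=\D(\lambda(x))$ up to the signs of the entries, where $\lambda$ is H\"older and $\lambda\geq\lambda_0>1$.
\item Put $\lambda_t(x)=\prod_{i=0}^{t-1}\lambda(F^ix)$. Suppose that $d(F^ix,F^iz)\le\sigma$ for $0\le i\le t$, with $\sigma$ small. By local product structure and bounded distortion \cite{KH}, $\lambda_t(x)/\lambda_t(z)\to1$ uniformly as $\sigma\to0$, and
$$d(F^tx,F^tz)\le C\lambda_t(x)\,d(x,z),\qquad d(x,z)\le C\lambda_t(x)\,d(F^tx,F^tz).$$
\item If no nonzero tangent vector has a bounded two-sided orbit under a diffeomorphism of a closed manifold, then the nonwandering set is hyperbolic \cite{Ma}.
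\end{enumerate}

\subsection{Monotone matrices}
Let $Q(v)=v_u^2-v_s^2$. For $c\geq0$, a matrix $\mathsf M$ is \emph{$c$-monotone} if $Q(\mathsf Mv)\geq Q(v)+c|v|^2$ for all $v$. A family is \emph{uniformly monotone} if its members are $c$-monotone for a common $c>0$.

The matrix $\D(b)$ is $(1-b^{-2})$-monotone for $b\geq1$. If $\mathsf M$ is $c$-monotone and $\mathsf M'$ is $0$-monotone, then $\mathsf M'\mathsf M$ is $c$-monotone. A bounded uniformly monotone family remains so after a small perturbation. Diagonal matrices with entries $\pm1$ preserve $Q$ and commute with $\D(b)$, so we omit them when checking monotonicity.

\begin{Lem}\label{criterion}
Let $F$ be a diffeomorphism of $\T^2$ preserving a smooth positive measure. Suppose that for every $x$ there are integers $t_i$, $i\in\mathbb Z$, not necessarily distinct, and uniformly bounded isomorphisms $\Pi_i:T_{F^{t_i}x}\T^2\to\R^2$, such that the \emph{transitions} $\Pi_{i+1}DF^{t_{i+1}-t_i}\Pi_i^{-1}$ are uniformly monotone. Then $F$ is Anosov.
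\end{Lem}
\begin{proof}
Let $v\in T_x\T^2$ have a bounded orbit and put $v_i=\Pi_iDF^{t_i}v$. Then $Q(v_i)$ is bounded and $Q(v_{i+1})-Q(v_i)\geq c|v_i|^2$. Hence $v_i\to0$ and $Q(v_i)\to0$ as $i\to\pm\infty$. A nondecreasing sequence with these limits vanishes, so $v=0$. Every point is nonwandering, and (F4) applies.
\end{proof}

If $\psi>0$ is a nondecreasing function of $|x|^2$, then the flow of $\psi X$ preserves $\Leb/\psi$, and along its variational equation
\begin{equation}\label{katok}
\tfrac{d}{dt}Q(v)=2\psi|v|^2+4\psi'\cdot(uv_u+sv_s)^2\geq2\psi|v|^2.
\end{equation}

\subsection{Modifications}
\begin{Def}\label{modif}
Let $(F,m)$ and $(F',m')$ be models of rates $\kappa'\le\kappa\le1/100$, and let $F=Je^{\kappa X}$ on $B(16r)$. The second is a \emph{$(q,\varepsilon)$-modification at scale $r$} of the first if
\begin{enumerate}[(1)]
\item $F'=F$ outside $B(2r)$ and $F'=Je^{\kappa'X}$ on $B(r/2)$;
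\item for some $C^\infty$ diffeomorphism $H$ supported in $\A(r/2,2r)$, the rescaled map $x\mapsto r^{-1}HF'H^{-1}(rx)$ is $\varepsilon$-close to $J$ in $C^q(\A(1/4,4))$.
\end{enumerate}
\end{Def}

\begin{Lem}\label{slow}
Let $(F,m)$ be a model of rate $\kappa$ and let $0<\kappa'\le\kappa$. For small $r$ there is a model $(F',m')$ of rate $\kappa'$ with $F'=F$ outside $B(e^\kappa r)$, $m'\geq m$ and $|m'|-|m|=O(r^2)$. If $\kappa$ is small in terms of $(q,\varepsilon)$, it is a $(q,\varepsilon)$-modification at scale $r$.
\end{Lem}
\begin{proof}
Fix a smooth nondecreasing $\psi_0$, equal to $0$ on $[0,3/4]$ and to $1$ on $[1,\infty)$. Put $\psi=\kappa'+(\kappa-\kappa')\psi_0(|x|^2/r^2)$. Replace $F$ near $0$ by $J\exp(\psi X)$, and $m$ by $\kappa m/\psi$.

Apply Lemma \ref{criterion} with $t_i=i$, using the coordinates $(u,s)$ in $B(e^{2\kappa}r)$ and the frame elsewhere. The transitions starting in $B(e^\kappa r)$ are uniformly monotone by \eqref{katok}. The others equal $\D(\lambda(x))+o(1)$ as $r\to0$. So $F'$ is Anosov. The last assertion holds with $H=\id$.
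\end{proof}

\section{Lebesgue typical orbits: proof of Theorem \ref{ThmA}}\label{sec3}
In this section we prove Theorem \ref{ThmA} assuming the following lemma.

\begin{mainlemma}\label{LemA}
For $q\in\mathbb N$ and $\varepsilon>0$ there is $0<\kappa(q,\varepsilon)\le\min\{\varepsilon,1/100\}$ with the following property. Let $(F,m)$ be a model of rate $\kappa\le\kappa(q,\varepsilon)$, and let $0<\kappa'\le\kappa$, $\mu\in M(F)$ and $0<\xi<1$. Three successive $(q,\varepsilon)$-modifications, at scales less than $\xi$ and each at most $2^{-10}$ times the preceding one, lead to a model $(F^*,m^*)$ of rate $\kappa'$. Moreover, there are a closed set $\mathcal T$ and $N\in\mathbb N$ such that
\begin{enumerate}[(1)]
\item $m^*\geq m$ and $(m^*-m)(\T^2\setminus\mathcal T)<\xi$;
\item $\rho(\bar m^*,\mu)<\xi$, and $\rho(\mathcal E_N^{F^*}(x),\mu)<\xi$ for all $x\in\mathcal T$;
\item $m\{x:(F^*)^tx\in\mathcal T\text{ for some }0\le t\le N/\xi\}<\xi$.
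\end{enumerate}
\end{mainlemma}

\subsection{A sequence of models}
Since $K$ is compact and connected, it is the set of limit points of a sequence $\mu_j\in K$ with $\rho(\mu_j,\mu_{j+1})\to0$. Fix a decreasing sequence $0<\kappa_j\le\kappa(j,2^{-j^2})$, $j\geq1$, with $\kappa_1\le\kappa_0$. We construct models $(F_j,m_j)$ of rate $\kappa_j$, with $m_j\geq\Leb$, such that $h_j=h_{F_j}$ satisfies
\begin{equation}\label{ind}
\rho((h_j)_*\bar m_j,\mu_j)<2/j.
\end{equation}
The first one is obtained from $(A,\Leb)$ by Lemma \ref{slow}, at a very small scale.

Suppose that $(F_j,m_j)$ is given. Let $\mathcal B_j$ be the set of $x$ such that either $\rho((h_j)_*\mathcal E^{F_j}_{n_j}(x),\mu_j)\geq2/j$, or the first $n_j$ iterates of $x$ are not $1/j$-dense. By \eqref{ind} and ergodicity we can choose $n_j$, larger than its predecessor, so that $m_j(\mathcal B_j)<2^{-j}$.

Next choose a disc $U_j$ centered at $0$, inside the preceding one, with $jn_j\,m_j(U_j)<2^{-j}$. By (F1) we may take it so small that
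\begin{equation}\label{conj}
d_{C^0}(h_G,h_j)<\min\Big\{\frac1{j+1},\ \frac12\min_{d(x,y)\geq1/j}d(h_jx,h_jy)\Big\}
\end{equation}
for every homeomorphism $G$ which fixes $0$ and equals $F_j$ outside $U_j$.

Apply Lemma \ref{LemA} with $(q,\varepsilon)=(j,2^{-j^2})$, $\kappa'=\kappa_{j+1}$ and $\mu=(h_j^{-1})_*\mu_{j+1}$. Take $\xi<2^{-j}$ so small that $B(16\xi)\subset U_j$, that $\xi$ is at most $2^{-10}$ times the last scale used, and that
$$\rho(\nu,\mu)<\xi\ \Longrightarrow\ \rho((h_j)_*\nu,\mu_{j+1})<1/(j+1).$$
We obtain $(F_{j+1},m_{j+1})$, a set $\mathcal T_j$ and an integer $N_j$. By \eqref{conj}, inequality \eqref{ind} holds for $j+1$.

All $F_l$ with $l\geq j$ agree outside $U_j$, and $U_j$ shrinks to $0$. So the $F_j$ converge to a homeomorphism $F$ which fixes $0$ and equals $F_j$ outside $U_j$. By \eqref{conj}, $h_F$ is injective. Hence it is a homeomorphism conjugating $F$ to $A$.

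\subsection{The statistics of the limit}
Put $\mathcal C_j=\mathcal B_j\cup\bigcup_{0\le t<jn_j}F_j^{-t}U_j$, so that $m_j(\mathcal C_j)<2\cdot2^{-j}$. If $x\notin\mathcal C_j$, its orbits under $F_j$, $F_{j+1}$ and $F$ agree up to time $jn_j$. By Lemma \ref{LemA}(1),
$$m_{j+1}(\mathcal C_j\setminus\mathcal T_j)<3\cdot2^{-j}.$$
Let $\mathcal D_j$ be the set of $x$ such that, for some $t\geq1$, more than $t/j$ of the first $t$ points of the $F_{j+1}$-orbit of $x$ lie in $\mathcal C_j\setminus\mathcal T_j$. The maximal ergodic inequality gives $m_{j+1}(\mathcal D_j)\le3j2^{-j}$. Let $\mathcal D_j'$ be the set of $x$ whose $F_{j+1}$-orbit enters $\mathcal T_j$ by time $jN_j$. Then $m_j(\mathcal D'_j)<2^{-j}$ by Lemma \ref{LemA}(3).

All these measures dominate $\Leb$. By the Borel--Cantelli lemma, Lebesgue almost every $x$ lies outside $\mathcal C_j\cup\mathcal D_j\cup\mathcal D_j'$ for all large $j$. Fix such an $x$. Its $F$-orbit is dense, so $\omega_F(x)=\T^2$.

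Let $j$ be large and $jn_j\le t\le(j+1)n_{j+1}$. Up to time $t$, the $F$-orbit of $x$ is its $F_{j+1}$-orbit. Cut it into blocks from left to right. A block has length $N_j$ if its first point is in $\mathcal T_j$, length $1$ if its first point is in $\mathcal C_j\setminus\mathcal T_j$, and length $n_j$ otherwise.

After applying $(h_j)_*$, the empirical measure of a block of the first kind is $1/j$-close to $\mu_{j+1}$, and that of a block of the third kind is $2/j$-close to $\mu_j$. There are at most $t/j$ blocks of the second kind, since $x\notin\mathcal D_j$. A last incomplete block has length at most $t/j$. Indeed, $n_j\le t/j$, and a block of the first kind occurs only if $t>jN_j$. Together with \eqref{conj}, this gives
$$\rho((h_F)_*\mathcal E^F_t(x),\mu_j)\le5/j+\rho(\mu_j,\mu_{j+1}).$$
Therefore $(h_F)_*V_F(x)=K$.

\subsection{Smoothing at the fixed point}
Let $r_1>r_2>\cdots$ be the scales of all the modifications made after $F_1$, and let $H_i$ be the corresponding diffeomorphisms from Definition \ref{modif}. The $i$-th modification belongs to stage $j=\lceil i/3\rceil$, and the rate after it is some $\kappa^{(i)}\le2^{-j^2}$. The $H_i$ have disjoint supports. Let $H$ be their composition. Then
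$$HFH^{-1}=Je^{\kappa^{(i)}X}\quad\text{on }\A(4r_{i+1},r_i/4).$$

Put $R_i=2^{-10(i-1)}r_1$. We define a radial homeomorphism $\Theta$ as follows. It is the identity outside $B(16r_1)$, and the homothety of ratio $R_i/r_i$ on $\A(r_i/16,16r_i)$. It maps the gap $\A(16r_{i+1},r_i/16)$ onto $\A(R_i/64,R_i/16)$ according to
$$d\ell'/d\ell=1-(1-\eta_i)\,b(\ell'-\log R_i),$$
where $\ell$ and $\ell'$ are the logarithms of the radii in the source and the target. Here $b$ is a fixed smooth function with values in $[0,1]$, supported in $(-\log64,-\log16)$ and equal to $1$ on some interval. The number $\eta_i\in(0,1]$ is chosen to match the lengths, which is possible since $r_{i+1}\le2^{-10}r_i$.

The map $\Theta$ is smooth off $0$ and commutes with $J$. With $\varphi$ the polar angle,
$$\Theta_*X=\frac{d\ell'}{d\ell}\cos2\varphi\,\partial_{\ell'}-\sin2\varphi\,\partial_\varphi .$$
After rescaling by $R_i$, this field is bounded on $\A(R_i/2^{10},R_i)$ in every $C^l$ norm, uniformly in $i$.

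Let $f=\Theta HF(\Theta H)^{-1}$. On $\A(4R_{i+1},R_i/4)$ we have $f=J\exp(\kappa^{(i)}\Theta_*X)$. On $\A(R_i/4,4R_i)$, $f$ is a rescaling of the map in Definition \ref{modif}(2). Consequently, for $j\geq l$,
$$\|D^l(f-J)\|\le C_lR_i^{1-l}2^{-j^2}\quad\text{on }\A(4R_{i+1},4R_i).$$
Since $R_i\geq2^{-30j}r_1$, the right side tends to $0$ faster than any power of $R_i$. So $f$ is $C^\infty$ and $f-J$ is flat at $0$. It is a homeomorphism with invertible derivative, hence a diffeomorphism.

Put $h=h_F\circ(\Theta H)^{-1}$. As $\Theta H$ is a diffeomorphism off $0$, it preserves null sets, and (1) follows. Clearly $f=A$ outside $U$ if the first scales are small.

Finally, stop the construction after the $i$-th modification and extend $\Theta$ inside $B(r_i/16)$ as a homothety. This gives a map $f_i$ which is smoothly conjugate to a model, and so is Anosov. It equals $f$ outside $B(R_i/4)$ and $Je^{\kappa^{(i)}X}$ inside. Hence $f_i\to f$ in $C^\infty$, and each compact invariant set of $f$ avoiding $0$ is a hyperbolic set of some $f_i$. This proves (2) and (3). \qed

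\section{Perturbations at exponentially small scales}\label{sec4}
\subsection{A delay near the fixed point}
We work in $\R^2$. On each half-plane $\pm s>0$ we use the coordinates
$$\theta=-\log|s|,\qquad y=us,$$
in which $X=\partial_\theta$ and $\Leb=d\theta\,dy$. Put $y_*=1/300$. Fix once and for all the following objects:
\begin{itemize}
\item disjoint closed intervals $I_0<S_1<I_1<S_2<\cdots$ in $(1/8,3/8)$;
\item a smooth $p_0:\R\to[0,1]$ equal to $1$ outside $[1/16,7/16]$, to $0$ on each $I_i$, and to a constant $p_i\in(0,|S_i|/2]$ on $S_i$ for $i\geq1$ (this is possible if $p_i\to0$ fast enough);
\item a smooth even function $\chi(y)$, nonincreasing in $|y|$, equal to $1$ for $|y|\le2y_*$ and to $0$ for $|y|\geq3y_*$.
\end{itemize}
For $\eta\in(0,1)$ set
$$p=\eta+(1-\eta)p_0,\qquad\psi=1-(1-p(\theta))\chi(y),\qquad\tau(y)=\int\Big(\frac1\psi-1\Big)d\theta,$$
with $\psi=1$ on $\{s=0\}$. The function $\tau$ is nonincreasing in $|y|$ and constant for $|y|\le2y_*$.

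Given $0<\kappa\le1/100$ and an even integer $T>0$, choose $\eta$ so that $\tau(0)=\kappa T$. Then $\kappa\eta\le1/T$. Define
$$\Phi_T=J\exp(\kappa\psi X).$$
This map equals $Je^{\kappa X}$ outside $\A(1/2,2)$. It preserves $\Leb/\psi$, and $\int(1/\psi-1)\,d\Leb\le T$. Moreover,
\begin{equation}\label{cross}
\Phi_T^t(x)=J^te^{(\kappa t-\tau(y))X}x\qquad\text{if }\theta(x)\le0\text{ and }\theta(\Phi_T^tx)\geq1/2.
\end{equation}
So orbits with $|y|\le2y_*$ are delayed by exactly $T$ steps.

\begin{mainlemma}\label{LemB}
Given $q$ and $\varepsilon$, the following holds for all small $\kappa>0$. For any $g,g'\in\mathcal H$ there is $\gamma>0$ with this property. Suppose that
\begin{itemize}
\item $T_k\to\infty$ are even, and $z_k$ are points with $s>0$, $y=y_*$ and $\theta\in[-\frac12,-\frac14]$;
\item $g_k\to g$ and $g_k'\to g'$ in $\mathcal G$;
\item $L_k,L_k'\in GL(2,\R)$ tend to $0$, and their inverses have norm at most $e^{\gamma T_k}$.
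\end{itemize}
Let $G_k$ be the map given by $g_k^{L_k}\circ(g_k')^{L_k'}$ in the coordinates $(\theta,y)$ centered at $z_k$. Then for large $k$ there is a diffeomorphism $H_k$ supported in $\A(1/2,2)$ such that $H_k\Phi_{T_k}G_kH_k^{-1}$ is $\varepsilon$-close to $J$ in $C^q(\A(1/4,4))$.
\end{mainlemma}

To prove Lemma \ref{LemB}, we first establish two factorization results.

\subsection{Factorization}
Fix $q\geq1$. Let $\mathcal N(\epsilon,a)$ be the set of $g\in\mathcal G$ supported in $B(a)$ with $\|g-\id\|_{C^q}<\epsilon$. Put $Z_t=\diag(1,e^{-t})$.

\begin{Lem}\label{fact1}
Let $g\in\mathcal H$ and let $\epsilon_1,\epsilon_2,\ldots$ be positive. Then $g=g_l^{L_l}\circ\cdots\circ g_1^{L_1}$ for some $l$, some $L_i\in GL(2,\R)$ and some $g_i\in\mathcal N(\epsilon_i,1)$.
\end{Lem}
\begin{proof}
Let $\mathcal F$ be the set of $g\in\mathcal G$ having such a factorization for every positive sequence. It is closed under composition, as one sees by shifting the sequence. It is also closed under limits. Indeed, if $\hat g\in\mathcal F$ is far enough along a sequence converging to $g$, then $\hat g^{-1}g$ is conjugate by a homothety to an element of $\mathcal N(\epsilon_1,1)$, and we factorize $\hat g$ using $\epsilon_2,\epsilon_3,\ldots$.

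Let $a,b\in C_c^\infty(\R)$, and consider the shears
$$\sigma_1(x_1,x_2)=(x_1+a(x_2),x_2),\qquad\sigma_2(x_1,x_2)=(x_1,x_2+b(x_1)).$$
Let $\beta$ be a bump function supported in $[-\frac12,\frac12]$ and equal to $1$ near $0$. Define $\tilde\sigma_1(x_1,x_2)=(x_1+\beta(x_1/R)a(x_2),x_2)$, and define $\tilde\sigma_2$ similarly. For a fixed large $R_0$, we have $\tilde\sigma_1=g_R^{\diag(R,R_0)}$, where $g_R$ is supported in $B(1)$ and tends to $\id$ as $R\to\infty$. The same is true of $\tilde\sigma_2$, with the axes exchanged.

For large $R$, the commutators $[\tilde\sigma_1,\tilde\sigma_2]$ and $[\sigma_1,\sigma_2]$ are equal. They agree on a fixed large square. Outside that square, one of the two shears acts trivially at each step, so both commutators are the identity. Hence $[\sigma_1,\sigma_2]\in\mathcal F$.

Replace $a,b$ by $ta,tb$. The commutator becomes $\id+t^2V+O(t^3)$, where $V$ is, up to sign, the Hamiltonian field of $a(x_2)b(x_1)$. By convergence of the Euler scheme, $\mathcal F$ contains the flow of every finite sum of such Hamiltonians. These sums are dense in $C_c^\infty(\R^2)$. Approximating by Hamiltonians which are piecewise constant in time, we get $\mathcal H\subset\mathcal F$.
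\end{proof}

\begin{Lem}\label{fact2}
Given $\epsilon,a>0$, there are $\epsilon',a',C>0$ such that, if $g\in\mathcal N(\epsilon',1)$ and $\|L\|\le a'$, then $g^L$ is a product of $41$ maps $\tilde g^{Z_t}$ with $\tilde g\in\mathcal N(\epsilon,a)$ and $0\le t\le2\log\|L^{-1}\|+C$.
\end{Lem}
\begin{proof}
Let $\mathsf U(x)$ and $\mathsf L(x)$ be the upper and lower unipotent matrices with off-diagonal entry $x$. Fix a small $c>0$. For $|x|\le c$, each of them agrees on $B(a/2)$ with an element of $\mathcal N(\epsilon,a)$ whose inverse is also in $\mathcal N(\epsilon,a)$. Since $\mathsf U(x)^{Z_t}=\mathsf U(e^tx)$, every $\mathsf U(x)$ agrees near $0$ with some $\tilde g^{Z_t}$.

The lower left entry of $\mathsf L(c)\mathsf U(x)\mathsf L(c)$ is $2c+c^2x$. So a rotation whose lower left entry has modulus at least $1/2$ can be written as $\mathsf U(x_1)\mathsf L(c)\mathsf U(x_2)\mathsf L(c)\mathsf U(x_3)$, with the $x_i$ bounded. Every rotation is a product of two such rotations. Hence there are $a'\le\min\{a,1\}$ and $C$ such that each rotation $O$ agrees on $B(a')$ with a product $\hat O$ of ten maps $\tilde g^{Z_t}$, where $\tilde g^{\pm1}\in\mathcal N(\epsilon,a)$ and $0\le t\le C$.

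By the singular value decomposition, $L=a'O_3Z_tO_2Z_{t'}O_1$. Here $O_1$ is orthogonal, $O_2$ is the rotation by $\pi/2$, $O_3$ is a rotation, and $0\le t,t'\le\log\|L^{-1}\|$. If $\epsilon'$ is small, then $\tilde g=g^{a'O_1}\in\mathcal N(\epsilon,a')$. Rotations and the maps $Z_t$, $t\geq0$, send $B(a')$ into itself. Therefore
$$g^L=\hat O_3\circ\hat O_2^{Z_t}\circ\tilde g^{Z_{t+t'}}\circ(\hat O_2^{Z_t})^{-1}\circ\hat O_3^{-1},$$
which is a product of $41$ maps of the required form.
\end{proof}

\subsection{Proof of Lemma \ref{LemB}}
We omit the index $k$ where possible and write $\Phi=\Phi_T$. Choose $\varepsilon'>0$ so that $J\exp(Y)\circ W$ is $\varepsilon$-close to $J$ in $C^q(\A(1/4,4))$ whenever $\|Y\|_{C^{q+1}(B(5))}\le2\varepsilon'$ and $\|W-\id\|_{C^q}\le\varepsilon'$. Take $\kappa$ so small that $\|\kappa\psi X\|_{C^{q+1}(B(5))}\le\varepsilon'$ for all $\eta$.

\textbf{Step 1: places for small perturbations.} Let $a=\min\{\kappa,y_*\}/4$, and let $\iota_0(v)=z+v$ in the coordinates $(\theta,y)$, for $v\in B(a)$. The sets $\Phi^n\iota_0B(a)$, $n\geq0$, are pairwise disjoint.

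Fix $i\geq1$. For large $k$ we have $p_i\le p\le2p_i$ on $S_i$, so the flow of $\psi X$ takes time at least $1$ to cross $S_i$. Hence for some even $n_i$ the map $\iota_i=\Phi^{n_i}\iota_0$ sends $B(a)$ into $\{\theta\in S_i\}$. In the coordinates $(\theta,y)$ it is affine, with linear part $\diag(p|_{S_i},1)$. So there is $\epsilon_i>0$, independent of $k$, such that $\iota_i\tilde g\iota_i^{-1}$ is $\varepsilon'$-close to $\id$ in $C^q$ for all $\tilde g\in\mathcal N(\epsilon_i,a)$.

\textbf{Step 2: factorization.} Split the indices $i$ into consecutive groups of $41$. Apply Lemma \ref{fact2} with the smallest $\epsilon_i$ of each group, and call the resulting numbers $\epsilon'_1,\epsilon'_2,\ldots$. Write
$$g_k'=g'\circ((g')^{-1}g_k'),\qquad g_k=g\circ(g^{-1}g_k).$$
For large $k$, the map $(g')^{-1}g'_k$ is conjugate by a fixed homothety to an element of $\mathcal N(\epsilon_1',1)$. Factorize $g'$ by Lemma \ref{fact1}, using $\epsilon_2',\epsilon_3',\ldots$. Treat $g^{-1}g_k$ and $g$ in the same way with the remaining numbers. Lemma \ref{fact2} now gives, for large $k$,
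$$G=\iota_0W_l\cdots W_1\iota_0^{-1},\qquad W_i=\tilde g_i^{Z_{t_i}},\quad\tilde g_i\in\mathcal N(\epsilon_i,a),\quad0\le t_i\le3\gamma T.$$
The number $l$ depends only on $q,\varepsilon,\kappa,g,g'$.

\textbf{Step 3: moving the factors.} Put $n_0=0$. For $0\le i<l$ and $n_i<n\le n_{i+1}$, define
$$H'=\Phi^n\iota_0(W_l\cdots W_{i+1})^{-1}\iota_0^{-1}\Phi^{-n}\quad\text{on }\Phi^n\iota_0B(a),$$
and let $H'=\id$ elsewhere. Comparing both sides on each of these sets and on $\iota_0B(a)$ gives
$$H'\circ\Phi G\circ(H')^{-1}=\Phi\circ\prod_{i=1}^l\iota_iW_i\iota_i^{-1}.$$

\textbf{Step 4: magnification.} Let $\zeta(y)$ be smooth, supported in $|y-y_*|\le y_*/2$, and equal to $y-y_*$ for $|y-y_*|\le y_*/4$. Let $\zeta^t$ be the flow of $\zeta\partial_y$. Choose a smooth function $t(\theta)$, equal to $t_i$ on $S_i$ for $1\le i\le l$ and to $0$ before $I_0$ and after $I_l$. We take its derivative supported in $I_0\cup\cdots\cup I_l$, with $\|t\|_{C^{q+2}}\le C_l\gamma T$.

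Define $H''(\theta,y)=(\theta,\zeta^{t(\theta)}(y))$ in the first quadrant, and extend it by the reflections in the axes. Then $H''$ commutes with $J$. Also $H''\iota_iZ_{t_i}=\iota_i$ on $B(a)$, so $H''$ conjugates $\iota_iW_i\iota_i^{-1}$ to $\iota_i\tilde g_i\iota_i^{-1}$. On the support of $H''$ we have $\psi=p(\theta)$, and $p=\eta$ wherever $dt/d\theta\neq0$. Thus, in the first quadrant,
$$Y:=H''_*(\kappa\psi X)=\kappa\psi X+\kappa\eta\,\frac{dt}{d\theta}\,\zeta(y)\partial_y.$$
Since $\kappa\eta\le1/T$, the last term has $C^{q+1}$ norm at most $C_l'\gamma$. Choose $\gamma\le\varepsilon'/C'_l$.

The map $H_k=H''H'$ is supported in $\A(1/2,2)$. It conjugates $\Phi G$ to $J\exp(Y)\circ\prod_i\iota_i\tilde g_i\iota_i^{-1}$. The factors in the product have disjoint supports, so this map is $\varepsilon$-close to $J$. \qed

\section{Periodic orbits with small Lyapunov exponent}\label{sec5}
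In this section and the next, $(F,m)$ is a model of rate $\kappa\le1/100$, $O\neq\{0\}$ is a periodic orbit of $F$, and $\xi,\gamma\in(0,1)$. All limits are taken as $k\to\infty$ with these data fixed.

\subsection{The choice of orbits}
\begin{Lem}\label{orbits}
There are constants $C,c'>0$ and, for large $k$, periodic orbits $P_k$ of even minimal period $n_k\asymp k^2$, such that
\begin{enumerate}[(1)]
\item $\mu_{P_k}\to\mu_O$;
\item distinct points of $P_k$ are at distance at least $e^{-Ck}$;
\item $F$ is linear on $B(c')$, and $P_k$ passes through $B(c')$ exactly once, along a hyperbola on which $|us|\asymp e^{-\kappa k}$.
\end{enumerate}
\end{Lem}
\begin{proof}
Take $c>0$ so small that $3c<d(0,O)$, that $2c$ is an expansive constant, and that $F$ is linear on $B(2c)$. Let $M$ be a specification gap for $c$.

We prescribe a cyclic list of orbit segments. It contains $k$ \emph{blocks} $[a,b]$, on which we follow $O$, with $b-a=2Mi$ for $i=k+1,\ldots,2k$. Between consecutive blocks there is a \emph{marker}, on which we stay at $0$. A block $[a,b]$ is thus adjacent to the marker times $a-M$ and $b+M$. All markers consist of a single time except one, which has $k$ or $k+1$ times, chosen to make the total period $n_k$ even. Let $P_k=(x_t)$ be a periodic orbit which $c$-traces this list.

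Item (1) follows from expansiveness, since the blocks are long. Every time outside the long marker, and each of its two endpoints, is within $M$ steps of a block. So the corresponding point lies outside a fixed disc $B(c')$. Hence $|s|\asymp1$ at the start of the long marker and $|u|\asymp1$ at its end, which gives (3).

For (2), suppose that $d(x_{t_0},x_{t_0+\tau})<e^{-Ck}$, with $C$ large. Then $d(x_t,x_{t+\tau})<c/M$ for $t_0\le t\le t_0+20Mk$. This interval contains $[a-M,b+M]$ for some block $[a,b]$.

On $[a,b]+\tau$ the orbit is $2c$-close to $O$, so this interval contains no marker time. It therefore lies in $(a'-M,b'+M)$ for some block $[a',b']$. At the times $a-M+\tau$ and $b+M+\tau$ the orbit is $2c$-close to $0$, so these times are outside $[a',b']$. It follows that $|a+\tau-a'|<M$ and $|b+\tau-b'|<M$. The lengths of the two blocks differ by less than $2M$, so the blocks coincide modulo $n_k$. We may thus assume $|\tau|<M$.

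If $\tau\ne0$, then at most $M$ steps of size $\tau$ lead from one of the two marker times into $[a,b]$. Each step moves the point by less than $c/M$. This gives $d(0,O)<3c$, a contradiction. So $\tau\equiv0\pmod{n_k}$, which proves (2) and the minimality of the period.
\end{proof}

\subsection{A twist}
Fix a smooth nonincreasing $\Omega:[0,\infty)\to[0,1]$ with $\Omega(0)=1$, $\Omega'(0)<0$, $\Omega=0$ on $[1/2,\infty)$, and $t|\Omega'(t)|\le1/4$. For $0\le\beta\le\pi/2$ define $g_\beta\in\mathcal H$ by
$$g_\beta(x)=\Rot(\beta\,\Omega(|x|^2))\,x,$$
where $\Rot$ denotes the rotation by a given angle.

\begin{Lem}\label{twist}
There is an absolute constant $\Lambda_0>2$ with the following property. Let $\Lambda\geq\Lambda_0$, $\cos\beta=\Lambda_0/\Lambda$, $x\in B(1)$ and $w^2=\min\{\Lambda,\Lambda_0/|x|^2\}$. Then $\mathsf N=\D(w)Dg_\beta(x)\D(w)$ is bounded independently of $\Lambda$ and $x$, and $\D(1/4)\mathsf N$ is $\frac14$-monotone.
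\end{Lem}
\begin{proof}
The upper left entry of $Dg_\beta(x)$ is
$$\cos(\beta\Omega)+2\beta|\Omega'|\big(u^2\sin(\beta\Omega)+us\cos(\beta\Omega)\big)\geq\tfrac12\cos(\beta\Omega).$$
We have $\cos(\beta\Omega)\geq\max\{\cos\beta,1-\Omega\}$ and $1-\Omega\asymp|x|^2$. So this entry is comparable to $\max\{\cos\beta,|x|^2\}=\Lambda_0/w^2$, with absolute constants. Thus the upper left entry $a$ of $\D(1/4)\mathsf N$ is comparable to $\Lambda_0$. Its other entries are bounded by an absolute constant, and its determinant is $1$.

If $v'=\D(1/4)\mathsf Nv$, then solving for $v_u$ and $v_s'$ gives $|v_u|+|v_s'|\le Ca^{-1}(|v_u'|+|v_s|)$. For large $\Lambda_0$, therefore,
$$Q(v')-Q(v)\geq\tfrac12\big((v_u')^2+v_s^2\big)\geq\tfrac14|v|^2.\qedhere$$
\end{proof}

\subsection{The perturbation}\label{pert}
We drop the index $k$ from $P_k$ and $n_k$. Let $\Lambda$ be the modulus of the unstable multiplier of $P$. By Lemma \ref{orbits}(1), $n^{-1}\log\Lambda\to\lambda^+(O)>0$.

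Define $r$ by $|us|=y_*r^2$ on the hyperbola in Lemma \ref{orbits}(3), so that $r\asymp e^{-\kappa k/2}$. After reflecting the coordinates if necessary, we find $z\in P$ such that $z/r$ has $s>0$, $y=y_*$ and $\theta\in[-\frac12,-\frac14]$. Let $T$ be an even integer with $|T-\xi n|\le1$, and put
$$N=n+T,\qquad\delta=e^{-\gamma T/2},\qquad\cos\beta=\Lambda_0/\Lambda.$$
Let $F_T$ be obtained from $F$ by replacing it on $B(4r)$ by $x\mapsto r\Phi_T(x/r)$. It preserves the measure $m'=m/\psi(\cdot/r)$, where $\psi$ is taken to be $1$ away from $0$.

We choose an area-preserving chart $\phi$ with $\phi(0)=z$ and $D\phi(0)=(e^u(z),e^s(z))$, bounded in $C^\infty$ uniformly in $k$. We require that, in this chart, the angles of $E^u$ and $E^s$ with the respective axes be $O(|x|^{1+\alpha})$ for every $\alpha<1$.

Such a chart exists by (F2). In the affine chart, the slope of $E^u$ and the inverse slope of $E^s$ are $\ell_1(x)+O(|x|^{1+\alpha})$ and $\ell_2(x)+O(|x|^{1+\alpha})$, with $\ell_1,\ell_2$ linear. There is a cubic form $\Gamma$ with $-\Gamma_{uu}=\ell_1$ and $\Gamma_{ss}=\ell_2$. We precompose the affine chart with the time-one map of $(\Gamma_s,-\Gamma_u)$.

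Finally, put
$$\Delta=\phi(B(\delta)),\qquad G=\phi\circ g_\beta^{\delta}\circ\phi^{-1},\qquad F'=F_T\circ G.$$

\begin{mainlemma}\label{LemC}
For large $k$, $(F',m')$ is a model of rate $\kappa$, with $m'\geq m$ and $|m'|-|m|\to0$. The $F'$-orbit $P'$ of $z$ has period $N$, and
$$\rho(\mu_{P'},\mu_O)\le\xi+o(1),\qquad\lambda^+(P')\to0.$$
If $\kappa$ and $\gamma$ are as in Lemma \ref{LemB} for the pair $(g_{\pi/2},\id)$, then $(F',m')$ is a $(q,\varepsilon)$-modification of $(F,m)$ at scale $r$.
\end{mainlemma}
\begin{proof}
The map $G$ preserves $m'$, and $|m'|-|m|=O(r^2T)\to0$. By \eqref{cross}, $P'$ agrees with $P$ outside $B(2r)$ and has $T$ more points inside. This gives the period and the estimate for $\mu_{P'}$. Since $n$ is even, the derivative of the return map at $z$, in the chart $\phi$, is $\pm\D(\Lambda)\Rot(\beta)$. Its trace tends to $\Lambda_0$ in modulus, so $\lambda^+(P')\to0$.

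Let $\Psi$ be the map $\phi/r$, written in the coordinates $(\theta,y)$ centered at $z/r$. It satisfies the hypothesis of Lemma \ref{linear} with radius comparable to $r$, and $\delta/r\to0$. So in these coordinates $G$ has the form $g_k^{L_k}$, where $g_k\to g_{\pi/2}$ and $L_k=\delta D\Psi(0)$. Here $L_k\to0$ and $\|L_k^{-1}\|\le e^{\gamma T}$, so Lemma \ref{LemB} gives the last assertion. It remains to prove that $F'$ is Anosov.

\textbf{Step 1: reduced orbits.} We change each $F'$-orbit where it crosses the delay region, with $\theta$ and $y$ read in the variable $x/r$.

If $|y|\le2y_*$, consider the piece from the last point with $\theta\le0$ to the first point with $\theta\geq1/2$. Replace it by the $F$-orbit segment with the same endpoints. By \eqref{cross}, this segment is $T$ steps shorter and has the same derivative.

If $2y_*<|y|<3y_*$, consider the piece from the last point with $\theta\le0$ to the first point with $|u|\geq r$. Regard it as a single step, called a \emph{jump}.

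The resulting \emph{reduced orbit} consists of jumps and of steps of $F$, the latter being preceded by $G$ at points of $\Delta$.

Put $\sigma=e^{-C'k}$, with $C'$ so large that $\sigma=o(r)$ and that $\sigma$ is negligible compared with the separation in Lemma \ref{orbits}(2). Since $T\asymp k^2$, we have $\delta=o(\sigma)$. Mark the points of the reduced orbit which lie in $\Delta$, called \emph{visits}. Mark also those at distance at least $\sigma$ from $P$, called \emph{far points}. Both ends of a jump are far, since they lie on a level $|y|>2y_*$.

An unmarked stretch consists of steps of $F$ and stays $\sigma$-close to $P$. By the separation, it follows the points of $P$ in their order. It cannot be infinite, for it would then be asymptotic to $P$ and enter $\Delta$. So there are infinitely many marks in both directions.

We apply Lemma \ref{criterion} at the marks. A mark inside an inserted $F$-segment is carried back by $DF^{-1}$ to the first point of that segment, which belongs to the true orbit. At a far point, let $\Pi$ be the coordinates in the frame of $F$. At a visit $\phi(x)$, let
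$$\Pi=\D(w(x))^{-1}D\phi(x)^{-1},\qquad w(x)=\min\big\{\sqrt\Lambda,\ \sqrt{\Lambda_0}\,\delta/|x|\big\}.$$

\textbf{Step 2: jumps.} By \eqref{cross}, the derivative of a jump in the coordinates $(u,s)$ is $\D(b')\,\mathsf S\,\D(b)$, with $b,b'\geq(3y_*)^{-1/2}=10$. Here
$$\mathsf Sv=v-\tau'(y)\,dy(v)\,X,$$
evaluated at the point of the rescaled hyperbola where $|u|=|s|$. At that point $Q(X)=0$ and $dy(v)=\operatorname{sign}(y)(uv_u+sv_s)$. Since $\tau$ is nonincreasing in $|y|$,
$$Q(\mathsf Sv)-Q(v)=2|\tau'(y)|(uv_u+sv_s)^2\geq0.$$
The frame tends to $(\partial_u,\partial_s)$ at $0$, so the transition is
$$(I+o(1))\D(2)\cdot\D(b'/2)\,\mathsf S\,\D(b/2)\cdot\D(2)(I+o(1)).$$
These matrices are uniformly monotone.

\textbf{Step 3: the other transitions.} Let $\mathsf W(x)$ convert chart coordinates into frame coordinates at $\phi(x)\in\Delta$. Its diagonal entries are $1+o(1)$ and the others are $O(|x|^{1+\alpha})$. For $\alpha$ close enough to $1$,
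$$w(x)^2|x|^{1+\alpha}\le C\Lambda^{(1-\alpha)/2}\delta\to0.$$
Hence conjugating $\mathsf W(x)$ or its inverse by $\D(w(x))^{\pm1}$ gives $I+o(1)$.

Since $g_\beta$ preserves $|x|$, applying $DG$ at a visit $\phi(x)$ and passing to the frame gives the matrix
$$\D(4/w(x))\,\mathsf N',\qquad\mathsf N'=\D(1/4)(I+o(1))\mathsf N,$$
where $\mathsf N$ is the matrix of Lemma \ref{twist} at $x/\delta$. The matrices $\mathsf N'$ are uniformly monotone. Similarly, passing from the frame to $\Pi$ at a visit $\phi(x')$ gives $(I+o(1))\D(w(x'))^{-1}$.

Let $\ell$ be the product of $\lambda$ over the steps of $F$ between two consecutive marks. There are four cases.
\begin{enumerate}[(a)]
\item \emph{Far point to far point.} The transition is $\D(\ell)$, with $\ell\geq\lambda_0$.
\item \emph{Visit $\phi(x)$ to far point.} The transition is $\D(4\ell/w(x))\,\mathsf N'$. By (F3), $\ell\geq c\sigma/|x|$. So $\ell/w(x)\geq c''\sigma/\delta\to\infty$.
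\item \emph{Far point to visit $\phi(x')$.} The transition is $(I+o(1))\D(\ell/w(x'))$. In the same way, (F3) gives $\ell/w(x')\to\infty$.
\item \emph{Visit $\phi(x)$ to visit $\phi(x')$.} The transition is $(I+o(1))\D\big(4\ell/(w(x)w(x'))\big)\mathsf N'$. The orbit follows $P$ for a positive number of full periods, so $\ell\geq\Lambda/2$ by (F3). As $w\le\sqrt\Lambda$, we get $4\ell/(w(x)w(x'))\geq2$.
\end{enumerate}
In (c) and (d), a factor $\D(2)$ absorbs the term $I+o(1)$ on the left. So all transitions are uniformly monotone, and $F'$ is Anosov.
\end{proof}

\section{Traps: proof of Lemma \ref{LemA}}\label{sec6}
\subsection{A saddle with a slow core}
Put $x_1=u+s$ and $x_2=u-s$. In these coordinates $Q(v)=v_1v_2$ and $X=(x_2,x_1)$.

Let $b$ be a smooth function with values in $[0,1]$, supported in $[-\frac12,\frac12]$ and equal to $1$ on $[-\frac14,\frac14]$. Let $a$ be a smooth function supported in $[-\frac14,\frac14]$, with $a(t)=t^2/2$ near $0$, $a''\le1$ and $\|a\|_\infty\|b''\|_\infty\le1$. The conditions on the support and the size are achieved by the rescaling $\epsilon^2a(t/\epsilon)$. Define
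$$\Gamma=\tfrac12(x_2^2-x_1^2)-a(x_2)b(x_1)+a(x_1)b(x_2),\qquad Y_0=(\partial_2\Gamma,-\partial_1\Gamma).$$
Then $\partial_2^2\Gamma\geq0\geq\partial_1^2\Gamma$, so along $Y_0$
$$\tfrac d{dt}Q(v)=\partial_2^2\Gamma\,v_2^2-\partial_1^2\Gamma\,v_1^2\geq0.$$
Moreover, $Y_0=X$ outside $B(1)$, and $Y_0=0$ on a disc around $0$.

Let $\psi_0$ be a smooth nondecreasing function of $|x|^2$, equal to $0$ near $0$ and to $1$ outside that disc. For $\eta'\in(0,1)$ put
$$\psi_{\eta'}=\eta'+(1-\eta')\psi_0,\qquad Y_{\eta'}=\psi_{\eta'}\cdot\big((1-\eta')Y_0+\eta'X\big).$$
This field preserves $\Leb/\psi_{\eta'}$. By \eqref{katok}, it satisfies $\frac d{dt}Q(v)\geq2(\eta')^2|v|^2$. As $\eta'\to0$, we have $Y_{\eta'}\to Y_0$ in $C^\infty$, while $\int(1/\psi_{\eta'}-1)\,d\Leb\to\infty$.

Define $b_*=e^{\kappa_*}>1$ by $b_*+b_*^{-1}=\Lambda_0$, and put
$$\mathsf B=\frac1{\sqrt{b_*^2-1}}\begin{pmatrix}b_*&1\\1&b_*\end{pmatrix},\qquad g_*=e^{-\kappa_*X}\circ\exp(\kappa_*Y_0)\in\mathcal H,$$
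where matrices are again written in the coordinates $(u,s)$. The matrix $\mathsf B$ preserves $Q$, and
\begin{equation}\label{boost}
\mathsf B^{-1}\begin{pmatrix}\Lambda_0&-1\\1&0\end{pmatrix}\mathsf B=e^{\kappa_*X}.
\end{equation}
Note that $g_*$ does not depend on the model.

\subsection{Construction of a trap}
We keep the notation of section \ref{pert}.

\begin{mainlemma}\label{LemD}
Suppose that $\kappa$ and $\gamma$ are as in Lemma \ref{LemB} for the pair $(g_{\pi/2},g_*)$, and that $\lambda^+(O)<\gamma\xi/200$. For large $k$ there are a closed set $\mathcal T$ and a $(q,\varepsilon)$-modification $(F^*,m^*)$ of $(F,m)$, at scale $r$ and of rate $\kappa$, such that
\begin{enumerate}[(1)]
\item $m^*\geq m'$, and $m^*=m'$ outside $\mathcal T$;
\item $\rho(\bar m^*,\mu_{P'})\to0$ and $\sup_{x\in\mathcal T}\rho(\mathcal E^{F^*}_N(x),\mu_{P'})\to0$;
\item $F^*=F'$ outside $\mathcal T$, and $N\,m'(\mathcal T)\to0$.
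\end{enumerate}
\end{mainlemma}
\begin{proof}
For large $k$ we have $\Lambda\le e^{\gamma T/100}$. Put
$$\delta'=e^{-3\gamma T/4},\qquad L'=\delta'\,\D(\sqrt\Lambda)\,\mathsf B,\qquad\phi'=\phi\circ L',\qquad\mathcal R=(\phi')^{-1}(F')^N\phi'.$$

\textbf{Step 1: the return map is almost linear.} The derivatives of the partial compositions of $F^nG$ at $z$, and their inverses, are $O(\Lambda)$. Thus the image under $\phi'$ of any fixed bounded set follows $P'$ for $N$ steps. Its reduced orbits stay within $O(\delta'\Lambda^{3/2})=o(\sigma)$ of $P$. On such a set, $\mathcal R=(\phi')^{-1}F^nG\phi'$. By \eqref{boost},
$$D\mathcal R(0)=\pm\mathsf B^{-1}\D(\sqrt\Lambda)\Rot(\beta)\D(\sqrt\Lambda)\mathsf B=\pm e^{\kappa_*X}+o(1).$$

Apply Lemma \ref{linear}, with radius $\delta$, to each of the $n+3$ factors $g_\beta^\delta,\phi,F,\ldots,F,\phi^{-1}$, centered along the orbit of $z$. For $L$ take the product of $L'$ with the derivatives of the preceding factors. It follows that $D\mathcal R(0)^{-1}\mathcal R$ is a composition of $n+3$ maps, each $O(\delta'\Lambda^{9/2}/\delta)$-close to the identity in every $C^j$ norm on bounded sets. Since $n\delta'\Lambda^{9/2}/\delta\to0$, we get $\mathcal R=\pm e^{\kappa_*X}+o(1)$ in $C^\infty$ on bounded sets.

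\textbf{Step 2: the perturbation.} The map $\mathcal R$ preserves area. By cutting off a generating function, we find area-preserving $c_k\to\id$ in $\mathcal G$, supported in $B(2b_*)$, with $\mathcal R\circ c_k=\pm e^{\kappa_*X}$ on $B(b_*)$. For a sequence $\eta'=\eta'_k\to0$, to be chosen below, put
$$g'_k=c_k\circ e^{-\kappa_*X}\circ\exp(\kappa_*Y_{\eta'}),\qquad G'=\phi'g_k'(\phi')^{-1},\qquad F^*=F'\circ G'.$$
Then $g_k'\to g_*$, and $G'$ is supported in $\Delta'=\phi'(B(2b_*))$.

The map $e^{-\kappa_*X}\circ\exp(\kappa_*Y_{\eta'})$ is supported in $B(b_*)$. So the new return map is
\begin{equation}\label{return}
\mathcal R\circ g_k'=\begin{cases}\pm\exp(\kappa_*Y_{\eta'})&\text{on }B(b_*),\\ \mathcal R\circ c_k&\text{elsewhere.}\end{cases}
\end{equation}

We have $F^*=F_TGG'$, $\|L'\|^2\|(L')^{-1}\|/r\to0$ and $\|(L')^{-1}\|=o(e^{\gamma T})$. So Lemma \ref{linear} and Lemma \ref{LemB} apply as in the proof of Lemma \ref{LemC}. They show that $F^*$ satisfies conditions (1) and (2) of Definition \ref{modif}.

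\textbf{Step 3: the invariant measure.} Let $\nu$ be the measure on $\Delta'$ with density $1/\psi_{\eta'}-1$, read in the chart $\phi'$, with respect to $m'$. By \eqref{return}, $(F')^NG'$ preserves $m'+\nu$. Equivalently,
$$G'_*(m'+\nu)=m'+((F')^{-N})_*\nu.$$
By Step 1, the sets $(F')^i\Delta'$ with $0<|i|<N$ are disjoint from $\Delta$ and have diameter $o(1)$. Hence
$$m^*=m'+\sum_{i=0}^{N-1}((F')^{-i})_*\nu$$
is $F^*$-invariant. It has a smooth positive density. It equals $m'$ outside
$$\mathcal T=\bigcup_{i=0}^{N-1}(F')^{-i}\Delta',$$
and in particular near $0$. This gives (1). Item (3) holds because $m'(\mathcal T)=O(N(\delta')^2)$.

Since $G'\Delta'=\Delta'$, the $F^*$-orbit of any $x\in\mathcal T$ stays $o(1)$-close to a full turn of $P'$ for $N$ steps. This is the second part of (2). Choose $\eta_k'$ so small that $|\nu|\geq k$. Then $\bar m^*(\mathcal T)\to1$. The first part of (2) now follows from $\bar m^*=\int\mathcal E_N^{F^*}(x)\,d\bar m^*(x)$.

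\textbf{Step 4: $F^*$ is Anosov.} Use the marks and the maps $\Pi$ from the proof of Lemma \ref{LemC}. Only the transitions starting in $\Delta'$ are new. By Step 1, each of them ends at a visit $N$ steps later.

Both of these visits lie within $O(\delta'\sqrt\Lambda)=o(\delta/\sqrt\Lambda)$ of $z$. There $w=\sqrt\Lambda$, and so $\Pi=\delta'\,\mathsf B\,(D\phi')^{-1}$. The transition is therefore $\mathsf B\,D(\mathcal R\circ g_k')\,\mathsf B^{-1}$. On $B(b_*)$, these matrices are uniformly monotone for each fixed $k$, by \eqref{return} and the inequality for $Y_{\eta'}$. On the rest of $B(2b_*)$, they equal $\pm\mathsf Be^{\kappa_*X}\mathsf B^{-1}+o(1)$. Lemma \ref{criterion} completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{LemA}}
Take $\kappa(q,\varepsilon)\le\min\{\varepsilon,1/100\}$ small enough for Lemma \ref{slow} and Lemma \ref{LemB}. Let $\gamma\in(0,1)$ be given by Lemma \ref{LemB}, at rate $\kappa'$, for both pairs $(g_{\pi/2},\id)$ and $(g_{\pi/2},g_*)$. This number is fixed before any modification is made. Put $\xi'=\xi/10$, and choose a periodic orbit $O\neq\{0\}$ of $F$ with $\rho(\mu_O,\mu)<\xi'$.

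First, use Lemma \ref{slow} to lower the rate to $\kappa'$. We do this at a scale so small that $O$ is unchanged and that the added mass is less than $\xi'$.

Second, apply Lemma \ref{LemC} to the new model, with the orbit $O$ and the parameters $\xi',\gamma$. For large $k$ it adds mass less than $\xi'$. It produces a periodic orbit $O'\ne\{0\}$ with
$$\rho(\mu_{O'},\mu)<3\xi',\qquad\lambda^+(O')<\gamma\xi'/200.$$

Third, apply Lemma \ref{LemD} to the resulting model, with the orbit $O'$ and the same parameters. For large $k$, items (1) and (2) of Lemma \ref{LemA} follow from Lemma \ref{LemC} and Lemma \ref{LemD}. An $F^*$-orbit agrees with the $F'$-orbit until it first enters $\mathcal T$. Since $F'$ preserves $m'\geq m$, the set in item (3) has $m$-measure at most $(N/\xi+1)\,m'(\mathcal T)$, which tends to $0$.

At each step the scale can be taken as small as we wish, so the conditions on the scales can be met. \qed

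\section{Applications: proofs of Corollary \ref{CorA}, Corollary \ref{CorB} and Corollary \ref{CorC}}\label{sec7}
\subsection{Physical measures}
\emph{Proof of Corollary \ref{CorA}.} Apply Theorem \ref{ThmA} with $K=\{\mu\}$. If $A$ has a fixed point $p\neq0$, take $\mu=\delta_p$. Then $h^{-1}(p)$ is a hyperbolic saddle, by Theorem \ref{ThmA}(2) and the fact that $h(0)=0$ in our construction.

For (2), choose $A$ whose topological entropy exceeds the entropy of the given automorphism. By the theorem of Lind and Thouvenot \cite{LT}, there is a fully supported $\mu\in M(A)$ such that $(\T^2,\mu,A)$ is isomorphic to that automorphism. Now apply (1). \qed

\subsection{Maximal oscillation}
\emph{Proof of Corollary \ref{CorB}.} Apply Theorem \ref{ThmA} with $K=M(A)$, and note that $h_*M(f)=M(A)$. \qed

\subsection{Observable cases}
\emph{Proof of Corollary \ref{CorC}.} Let $S_\mu$ denote the support of $\mu$. By \cite[Theorem 1.3]{DHLT}, $\omega_{\underline d}(x)$ is the intersection of the sets $S_\mu$ over $\mu\in V_f(x)$, and $\omega_{\overline d}(x)$ is the closure of their union. The same formulas, taken over all invariant measures on $\omega_f(x)$, give $\omega_{\underline B}(x)$ and $\omega_{\overline B}(x)$.

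For $f$ as in Theorem \ref{ThmA} and almost every $x$, we thus have $\omega_{\underline B}(x)=\emptyset$ and $\omega_{\overline B}(x)=\omega_f(x)=\T^2$. Let $\nu_1,\nu_2$ be distinct periodic measures of $A$, and let $\cov$ denote the convex hull. The following choices give the six cases with $\alpha_6=1$.
$$\begin{array}{ll|ll}
K&\text{Case}&K&\text{Case}\\ \hline
\{\Leb\}&(101111)&\{\nu_1\}&(101011)\\
\cov\{\Leb,\nu_1,\nu_2\}&(110111)&\cov\{\nu_1,\nu_2\}&(110011)\\
\cov\{\Leb,\nu_1\}&(100111)&\cov\{\nu_1,\tfrac12(\nu_1+\nu_2)\}&(100011)
\end{array}$$

Finally, take the product of $f$ with a north--south diffeomorphism of the circle. For almost every point, each limit set is replaced by its product with the sink, and the point is no longer recurrent. This changes $\alpha_6$ to $0$ and keeps the other five digits. \qed

\end{document}
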